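\documentclass{llncs}

\usepackage{amsmath,amssymb}

\def\l{\lambda}
\def\f{\rightarrow}
\def\v{\vdash}
\def\tr{\rhd}
\def\al{\alpha}
\def\be{\beta}
\def\si{\sigma}
\def\w{\omega}
\def\Nat{\mathsf{Nat}}
\def\Rec{\mathsf{Rec}}
\def\Su{\mathsf{S}}
\def\PA{\mathrm{PA}}
\def\TI{\mathrm{TI}}
\def\ATR{\mathrm{ATR}_0}
\def\ID#1{\widehat{\mathrm{ID}}_{#1}}
\def\Th{\mathrm{Th}}
\def\rk{\mathrm{rk}}
\def\ret{\hookrightarrow}
\def\inn{\mathsf{in}}
\def\out{\mathsf{out}}
\def\F{\displaystyle\frac}

\title{The exact strength of G\"odel's system $T$\\ with recursive equations on types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle \pagestyle{plain}

\begin{abstract}
We determine the strength of G\"odel's system $T$ extended by recursive
equations on types that satisfy Mendler's positivity condition. Taken
together, these simply typed systems represent exactly the provably total
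functions of the theory $\ATR$, whose ordinal is the limit $\Gamma_0$ of
predicative analysis.

In the pure $\l$-calculus, such equations leave the strong normalization
provable in Peano arithmetic. With the recursor, the single equation
$X\approx (X\f\Nat)\f\Nat$ raises the ordinal from $\varepsilon_0$ to
$\varphi_{\varepsilon_0}(0)$. We also give the value for each system: it
represents the provably total functions of the theory of $d$ iterated fixed
points, where $d$ is read off the signed graph of its equations.
\end{abstract}

\section{Introduction}

A type system for the $\l$-calculus can be measured by the functions it
represents, and by the axioms needed to prove that its terms are strongly
normalizing. The two measures usually agree. G\"odel's system $T$ represents
the provably total functions of Peano arithmetic ($\PA$), and its strong
normalization is just beyond the reach of $\PA$. Girard's system $F$ is in the
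same relation to second order arithmetic \cite{GLT}.

The system $T$ is obtained from simple types by adding terms, and $F$ by adding
quantifiers. One may also add {\em equations} $X_i\approx F_i$, where the type
variables $X_j$ may occur in the types $F_i$. This brings no new term and no
new reduction rule, but more terms become typable. Mendler \cite{Men} has shown
that they are all strongly normalizing if and only if no variable depends
negatively on itself.

Mendler's proof takes fixed points in a lattice of sets of terms, and so gives
little information on the strength of these systems. David and Nour \cite{DN}
have found, for the pure $\l$-calculus and for the $\l\mu$-calculus, a proof
that can be carried out in $\PA$. They ask which functions can be represented
with recursive types, and what happens when the types are required to be {\em
least} solutions of their equations. For least solutions, given with their
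iterators, the answer is now known: Curzi and Das \cite{CD} have shown that one
gets the provably total functions of $\Pi^1_2$-$\mathrm{CA}_0$.

We consider here the case that lies between these two. The integers have their
recursor, as in $T$, and the other recursive types have only their equations.
There are reasons to expect nothing more than $T$. One is the theorem of David
and Nour. Another is that strictly positive fixed points are conservative over
Heyting arithmetic \cite{Buch,Arai}.

We show that the strength is in fact that of predicative analysis. To a finite
system $E$ of equations we associate an integer $d$, its {\em depth}. Assume
that every type ends with the type of integers, as it does in $T$. Then $T$
extended by $E$ represents exactly the provably total functions of the theory
$\ID{d}$ of $d$ iterated fixed points. Its strong normalization is provable in
$\ID{d+1}$ and not in $\ID{d}$. In particular, as soon as one type is really
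recursive, there are terms whose termination on all integers cannot be proved
in $\PA$. Every depth occurs, and the union of all the systems corresponds to
$\ATR$. The description of the representable functions extends to all the
systems that satisfy Mendler's condition.

The theories $\ID{n}$ were analysed by Feferman \cite{Fef}, who showed that
their ordinals are those of Martin-L\"of's type theory with $n$ universes. The
closest result to ours is Avigad's interpretation of these theories by
functionals \cite{Av98}, which uses dependent types and universes. Our theorem
shows that simple types are enough, and that one recursive equation is worth
one universe.

Several of our tools are known. The upper bound uses the asymmetric
interpretation of fixed points \cite{Can,JKSS} and predicative cut elimination
\cite{Tait,Poh}. The lower bound uses modified realizability \cite{Tro} with
Friedman's treatment of falsity \cite{Fri}. Fixed points have been realized by
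recursive types in \cite{BT,CD}. The classification needs three further points.
Reducibility works with {\em any} solution of the equations. The asymmetric
interpretation can be done with several independent ordinals. And any system of
depth $d$ contains, as retracts, all the types needed to realize $\ID{d}$.

Section \ref{S-calc} gives the definitions and states the main theorem. The
upper bounds are proved in section \ref{S-up} and the lower bounds in section
\ref{S-low}. Section \ref{S-app} contains applications, and section
\ref{S-open} some remarks and open questions.

\section{The typed $\l$-calculus}\label{S-calc}

\begin{definition}
The terms are given by the grammar
$$M ::= x \mid \l x\,M \mid (M\;M) \mid 0 \mid \Su M \mid \Rec(M,M,M).$$
The one-step reduction $\tr$ is the closure under contexts of the rules
$$((\l x\,M)\;N)\tr M[x:=N], \qquad \Rec(0,N,O)\tr N,$$
$$\Rec(\Su M,N,O)\tr (O\;M\;\Rec(M,N,O)).$$
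\end{definition}

These rules are orthogonal, and thus $\tr$ is confluent. We write $\bar n$ for
the numeral $\Su^n 0$.

\begin{definition}
The types are built with $\f$ from a set of constants, which contains $\Nat$,
and a finite set of variables $X_i$ $(i\in I)$. A {\em system} $E$ is a family
$(F_i)_{i\in I}$ of arrow types. We denote by $\approx$ the least congruence
such that $X_i\approx F_i$ for all $i$. The calculus $T_E$ has the following
typing rules.
\begin{center}
$\F{}{\Gamma,x:U\v x:U}$ \qquad
$\F{\Gamma\v M:U\quad U\approx V}{\Gamma\v M:V}$ \qquad
$\F{\Gamma,x:U\v M:V}{\Gamma\v\l x\,M:U\f V}$
\medskip

$\F{\Gamma\v M:U\f V\quad\Gamma\v N:U}{\Gamma\v(M\;N):V}$ \qquad
$\F{}{\Gamma\v 0:\Nat}$ \qquad
$\F{\Gamma\v M:\Nat}{\Gamma\v\Su M:\Nat}$
\medskip

$\F{\Gamma\v M:\Nat\quad\Gamma\v N:U\quad\Gamma\v O:\Nat\f U\f U}
{\Gamma\v\Rec(M,N,O):U}$
\end{center}
A function $f:\mathbb N^k\f\mathbb N$ is {\em represented} in $T_E$ if there is
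a closed term $M$ of type $\Nat\f\dots\f\Nat$ such that
$(M\;\bar n_1\dots\bar n_k)\tr^*\overline{f(n_1,\dots,n_k)}$ for all
$n_1,\dots,n_k$.
\end{definition}

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $U\f V\approx U'\f V'$, then $U\approx U'$ and $V\approx V'$. An arrow
is not congruent to a constant.
\item Types are preserved by substitution and by reduction.
\item A normal term of type $\Nat$ is either a numeral or of the form
$\Su^r K[x]$, where $K::=[\,]\mid(K\;N)\mid\Rec(K,N,O)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rewriting of $X_i$ into $F_i$ is confluent, so two types are congruent iff
they have a common unfolding. This gives (1). The other points then follow as
they do for $T$. \qed
\end{proof}

\begin{definition}\label{graph}
The {\em graph} of $E$ has vertex set $I$. It has an edge of {\em weight}
$\ell$ from $i$ to $j$ when some occurrence of $X_j$ in $F_i$ is reached from
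the root by going $\ell$ times to the left of an arrow. The weight of a path is
the sum of the weights of its edges. Its {\em sign} is $+$ or $-$ according as
the weight is even or odd. A cycle is a non-empty closed path.
\begin{enumerate}
\item $E$ is {\em good} if every cycle has even weight. This is Mendler's
condition.
\item $E$ is {\em proper} if $\Nat$ is the only constant and no cycle has
weight $0$. This means that every type is congruent to some
$U_1\f\dots\f U_k\f\Nat$.
\item For $i,j$ lying on cycles, $j\prec i$ means that there are paths of both
signs from $i$ to $j$.
\item The {\em depth} $d(E)$ of a good system is the largest $n$ for which
there are indices $i_1\prec\dots\prec i_n$ lying on cycles. It is $0$ if there
is no cycle.
\end{enumerate}
\end{definition}

\noindent{\bf Examples}

We write $\neg U$ for $U\f\Nat$. The following systems are good and proper.
\begin{enumerate}
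\item $X_1\approx\neg\neg X_1$ has depth 1.
\item Add to it $X_{k+1}\approx(X_{k+1}\f X_k\f\Nat)\f X_k\f\Nat$ for
$1\le k<n$. The resulting system $E_n$ has depth $n$.
\item Add instead $X_{k+1}\approx(X_{k+1}\f X_k\f\Nat)\f\Nat$ for $1\le k<n$.
There are still $n$ successive recursive definitions, but the depth is 1.
\item $X_1\approx\neg\neg X_1$, $X_2\approx\neg\neg X_2$,
$X_3\approx(X_3\f X_1\f X_2\f\Nat)\f\Nat$ and
$X_4\approx(X_4\f X_1\f\Nat)\f X_2\f\Nat$. The depth is 1.
\end{enumerate}

\noindent{\bf Notations and remarks}
\begin{itemize}
\item An equation whose right side is not an arrow only renames a type. This is
why we exclude such equations.
\item If $i$ is on no cycle, we can replace $X_i$ everywhere by $F_i$. This
changes neither the typable terms nor the weights of the paths between the
other indices. {\em We thus assume that every index is on a cycle.}
\item If there is a path from $i$ to $j$ and $j'\prec j$, then $j'\prec i$. So
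$\prec$ is transitive, and it is irreflexive when $E$ is good. Let $h(i)$ be
the largest length of a chain $i_1\prec\dots\prec i_n=i$. Then
$1\le h(i)\le d(E)$, and $h(j)\le h(i)$ whenever there is a path from $i$ to
$j$.
\item $M\in SN$ is the $\Sigma^0_1$ formula saying that the lengths of the
reductions of $M$ are bounded. The least bound is denoted by $\eta(M)$. {\em IH}
stands for the induction hypothesis.
\item $\PA$ has symbols for all primitive recursive functions. A function $f$
is {\em provably total} in a theory if there are primitive recursive $t,u$ such
that the theory proves $\forall\vec x\,\exists y\;t(\vec x,y)=0$, and
$f(\vec n)=u(m)$ whenever $t(\vec n,m)=0$.
\item $\ID{0}$ is $\PA$. Consider a formula $\Phi(P,x)$ in the language of
$\ID{n}$ with a new predicate $P$ that occurs only positively. The theory
$\ID{n+1}$ extends $\ID{n}$ by a predicate $P$ and the axiom
$\forall x\,(P(x)\leftrightarrow\Phi(P,x))$ for each such formula, and by
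induction on the integers for all formulas. Nothing says that $P$ is the least
fixed point.
\item $\varphi$ is the Veblen function, with $\varphi_0(\al)=\w^\al$. Let
$\gamma_0=\varepsilon_0$ and $\gamma_{n+1}=\varphi_{\gamma_n}(0)$, so that
$\Gamma_0=\sup_n\gamma_n$. We denote by $\TI(\al)$ the scheme of transfinite
induction up to $\al$ for arithmetical formulas, with the standard ordinal
notations, and by $\TI({<}\al)$ the union of the $\TI(\be)$ for $\be<\al$.
\item We use two known theorems on these theories. First, $\ID{n}$ proves
$\TI({<}\gamma_n)$ \cite{Fef,JKSS}. Second, $\ATR$ and $\bigcup_n\ID{n}$ prove
the same arithmetical sentences \cite{Av96}.
\end{itemize}

\begin{theorem}\label{main}
Let $E$ be a good system of depth $d$.
\begin{enumerate}
\item The strong normalization of $T_E$ is provable in $\PA+\TI(\gamma_d)$, and
thus in $\ID{d+1}$.
\item For each closed $M$ of type $\Nat\f\dots\f\Nat$, the sentence
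$\forall n_1\dots n_k\;(M\;\bar n_1\dots\bar n_k)\in SN$ is provable in
$\PA+\TI({<}\gamma_d)$, and thus in $\ID{d}$.
\item If $E$ is proper, the functions represented in $T_E$ are exactly the
provably total functions of $\ID{d}$.
\item If $E$ is proper, the strong normalization of $T_E$ is not provable in
$\ID{d}$.
\end{enumerate}
\end{theorem}

{\em Until the end of section \ref{S-low}, $E$ is a good system and $d$ is its
depth.}

\section{Proof of the strong normalization}\label{S-up}

\subsection{The idea of the proof}

We first arrange the reducibility method so that it uses no property of the
sets interpreting the $X_i$, except that they solve the equations. The strong
normalization then follows from axioms $P_i\leftrightarrow\Phi_i$ that have the
same signed graph as $E$.

We next eliminate these axioms from infinite derivations, one value of $h$ at a
time, starting with the largest. For one predicate $P$, the method is
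classical. One replaces $P$ by its stages $P^\be$, where $\be$ ranges over an
interval. Positive occurrences are read at the top of the interval and negative
ones at the bottom. A cut on $P$ is read at an intermediate point. The cuts on
the stages are then eliminated, which leads from $\gamma_n$ to $\gamma_{n+1}$.

The same method treats several predicates at once if, after replacing some of
them by their negations, all the dependencies are positive. But this is
impossible in example 4, although its depth is 1. We therefore give its own
ordinal to each strongly connected component, and the interval becomes a box.
Each formula that matters is increasing or decreasing in each coordinate, and
we read it at the corner where it is weakest. A cut is read at an inner point,
by using two opposite sub-boxes that have this point as a corner.

\subsection{Reducibility with arbitrary fixed points}

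\begin{definition}
A {\em fixed point theory over $E$} is an extension of $\PA$ by predicates
$P_i$ $(i\in I)$, induction for all formulas, and axioms
$\forall x\,(P_i(x)\leftrightarrow\Phi_i(x))$. We require that $x$ be the only
free variable of $\Phi_i$, and that $P_j$ occur in $\Phi_i$ with some sign only
if there is an edge of this sign from $i$ to $j$.
\end{definition}

\begin{definition}
Terms being coded by integers, we define a formula $M\in|U|$ for each type $U$.
\begin{itemize}
\item If $U$ is a constant, it is $M\in SN$.
\item If $U=X_i$, it is $P_i(M)$.
\item If $U=V\f W$, it says that $M\in SN$ and that $M'[x:=N]\in|W|$ whenever
$M\tr^*\l x\,M'$ and $N\in|V|$.
\end{itemize}
$\Th_E$ is the fixed point theory over $E$ in which $\Phi_i(M)$ is $M\in|F_i|$.
\end{definition}

The condition on signs holds, because $P_j$ occurs in $|U|$ with the signs of
$X_j$ in $U$. If $U\approx V$, then $\Th_E$ proves $|U|=|V|$.

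\begin{lemma}\label{red}
For all types $U,V$, the theory $\Th_E$ proves the following.
\begin{enumerate}
\item $|U|\subseteq SN$ and $|U|$ is closed under reduction.
\item If $M$ is not an abstraction and all its one-step reducts are in $|U|$,
then $M\in|U|$.
\item If $M\in|U\f V|$ and $N\in|U|$, then $(M\;N)\in|V|$.
\item If $M[x:=N]\in|V|$ for all $N\in|U|$, then $\l x\,M\in|U\f V|$.
\item If $M\in SN$, $N\in|U|$ and $O\in|\Nat\f U\f U|$, then
$\Rec(M,N,O)\in|U|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a constant, (1) and (2) are clear. For an arrow they follow from the
definition, with no hypothesis on the two sides of the arrow. In (2), a
reduction from $M$ to an abstraction goes through a one-step reduct of $M$. For
$X_i$, we use the axiom once, since $F_i$ is an arrow.

(3) By induction on $\eta(M)+\eta(N)$, using (2). A reduction inside $M$ or $N$
is handled by (1) and the {\em IH}. The contraction at the root is handled by
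the definition of $|U\f V|$.

(4) By (2), $x\in|U|$, so $M\in SN$. If $M\tr^*M'$, then
$M[x:=N]\tr^*M'[x:=N]$, and we conclude by (1).

(5) Let $\nu(M)$ be the maximum of $k+\mathrm{size}(M')$ over all reductions of
length $k$ from $M$ to some $M'$. It decreases under reduction, and
$\nu(M)<\nu(\Su M)$. We use (2) and an induction on $\nu(M)+\eta(N)+\eta(O)$.
Reductions inside the arguments are handled by the {\em IH}. A contraction at
the root gives either $N$, or $(O\;M_1\;\Rec(M_1,N,O))$ where $M=\Su M_1$. The
latter is in $|U|$ by the {\em IH} and (3). \qed
\end{proof}

\begin{proposition}\label{adequacy}
From a derivation of $x_1:U_1,\dots,x_k:U_k\v M:V$, we obtain primitive
recursively a proof in $\Th_E$ that $M[\vec x:=\vec N]\in|V|$ for all
$N_1\in|U_1|,\dots,N_k\in|U_k|$. In particular, $\Th_E$ proves $M\in SN$.
\end{proposition}

\begin{proof}
By induction on the derivation, using lemma \ref{red}. For the last assertion,
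take $N_j=x_j$. \qed
\end{proof}

\subsection{Some useful lemmas on infinite derivations}

We now fix an arbitrary fixed point theory $\Th$ over $E$.

\begin{definition}
\begin{enumerate}
\item An {\em infinite formula} is a {\em literal} $P_i(n)$ or $\neg P_i(n)$,
where $n$ is an integer, or a conjunction $\bigwedge_{\iota\in K}A_\iota$ or a
disjunction $\bigvee_{\iota\in K}A_\iota$ of infinite formulas, where $K$ is a
countable set of ordinals. Negation is defined by De Morgan's laws.
\item A literal has {\em rank} $0$. The rank $\rk(A)$ of any other formula is
the least non-zero ordinal greater than the ranks of its components.
\item A formula has {\em level} $k$ if $h(i)\le k$ for each $P_i$ occurring in
it.
\end{enumerate}
\end{definition}

A first order sentence is seen as an infinite formula of finite rank. We put it
in negation normal form, replace closed terms by their values, and read the
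quantifiers as conjunctions and disjunctions. An equation or inequation is the
empty conjunction if it is true, and the empty disjunction otherwise.

If $L$ is $P_i(n)$, resp. $\neg P_i(n)$, we denote by $L'$ the formula
$\Phi_i(n)$, resp. $\neg\Phi_i(n)$. If $L$ has level $k$, so has $L'$.

\begin{definition}
Let $\Delta$ be a finite set of formulas of level $k$. We define
$k\v^\al_\rho\Delta$ by induction on $\al$. It holds if one of the following
rules applies, and each premise $\Delta'$ satisfies $k\v^{\al'}_\rho\Delta'$
for some $\al'<\al$.
\begin{description}
\item[$(Ax)$] $\Delta$ contains a literal and its negation. There is no premise.
\item[$(\bigwedge)$] $\bigwedge_{\iota\in K}A_\iota\in\Delta$. The premises are
$\Delta,A_\iota$ for all $\iota\in K$.
\item[$(\bigvee)$] $\bigvee_{\iota\in K}A_\iota\in\Delta$. The premise is
$\Delta,A_\iota$ for one $\iota\in K$.
\item[$(Fix)$] $\Delta$ contains a literal $L$. The premise is $\Delta,L'$.
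\item[$(Cut)$] The premises are $\Delta,A$ and $\Delta,\neg A$, where $A$ has
level $k$ and $\rk(A)<\rho$.
\end{description}
\end{definition}

Thus $\rho=1$ allows cuts on literals only.

\begin{lemma}\label{classical}
\begin{enumerate}
\item If $A$ has level $k$, then $k\v^{2\cdot\rk(A)}_0A,\neg A$.
\item If $\Th$ proves the sentence $G$, then $d\v^\al_mG$ for some
$\al<\w\cdot2$ and $m<\w$.
\item If $\mu\ge1$ and $k\v^\al_{\mu+\w^\rho}\Delta$, then
$k\v^{\varphi_\rho(\al)}_\mu\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is by induction on $A$. (2) is the usual embedding of arithmetic, in which
the fixed point axioms follow from (1) and $(Fix)$.

(3) is the predicative cut elimination theorem \cite{Tait,Poh}. We recall why
$(Ax)$ and $(Fix)$ do not affect it. A formula of non-zero rank is principal
only in $(\bigwedge)$ or $(\bigvee)$. So $(\bigwedge)$ is invertible, and an
induction on $\be$ shows the following. If $A$ is a disjunction of rank $\mu$,
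$k\v^\al_\mu\Delta,\neg A$ and $k\v^\be_\mu\Delta,A$, then
$k\v^{\al+\be}_\mu\Delta$.

We then argue by induction on $\rho$ and, secondarily, on $\al$. Consider a
last cut of rank at least $\mu$, with premises of height $\al'<\al$, and apply
the secondary {\em IH} to these premises. If $\rho=0$, the property above
removes the cut. Otherwise its rank is less than $\mu+\w^{\rho'}\cdot n$ for
some $\rho'<\rho$ and $n<\w$. We keep the cut and apply the main {\em IH} $n$
times, which gives the height
$\varphi_{\rho'}^n(\varphi_\rho(\al')+1)\le\varphi_\rho(\al)$. \qed
\end{proof}

\begin{definition}
The relation $\sqsubseteq$ is defined inductively by three clauses.
\begin{itemize}
\item $L\sqsubseteq L$ for each literal $L$.
\item $\bigvee_{K}A_\iota\sqsubseteq\bigvee_{K'}B_\iota$ if $K\subseteq K'$ and
$A_\iota\sqsubseteq B_\iota$ for all $\iota\in K$.
\item $\bigwedge_{K}A_\iota\sqsubseteq\bigwedge_{K'}B_\iota$ if $K'\subseteq K$
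and $A_\iota\sqsubseteq B_\iota$ for all $\iota\in K'$.
\end{itemize}
\end{definition}

\begin{lemma}\label{persist}
Assume $k\v^\al_\rho\Delta$. Let $\Delta'$ be a finite set of formulas of level
$k$ such that, for each $A\in\Delta$, there is a $B\in\Delta'$ with
$A\sqsubseteq B$. Then $k\v^\al_\rho\Delta'$.
\end{lemma}

\begin{proof}
By induction on $\al$. We apply the same last rule, with fewer premises in the
case of $(\bigwedge)$. For $(Fix)$ and $(Cut)$, we use that $\sqsubseteq$ is
reflexive. \qed
\end{proof}

\subsection{Elimination of one level}

{\em In this subsection we fix $k$ with $1\le k\le d$, and we let
$J=\{i\mid h(i)=k\}$.}

\medskip

The set $J$ is a union of strongly connected components of the graph. Let
$\cal C$ be the set of these components, and choose a base point in each of
them. Let $i\in J$ and $C\in\cal C$. We say that $i$ {\em reaches} $C$ if there
is a path, possibly empty, from $i$ to the base point $c$ of $C$. All these
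paths have the same sign, since otherwise $c\prec i$ and $h(c)<h(i)$. We denote
this sign by $s_i(C)$.

\begin{definition}
A {\em direction} is a map $\si:{\cal C}\f\{+,-\}$. Let $\epsilon$ be $+$ for
the literal $P_i(n)$ and $-$ for $\neg P_i(n)$. When $i\in J$, this literal
{\em has direction} $\si$ if $\si(C)=\epsilon\,s_i(C)$ for each $C$ that $i$
reaches. A formula has direction $\si$ if all its literals with index in $J$ do.
\end{definition}

\begin{lemma}\label{dir}
Every literal has some direction. If a literal $L$ of level $k$ has direction
$\si$, then $L'$ has direction $\si$ and $\neg L$ has direction $-\si$.
\end{lemma}

\begin{proof}
Only the assertion on $L'$ needs a proof. Let $L$ have index $i$ and sign
$\epsilon$. If $i\notin J$, then $L'$ has level $k-1$ and there is nothing to
check. Otherwise, take a literal of $L'$ with index $j\in J$. Its sign is
$\epsilon\delta$, where $\delta$ is the sign of an edge from $i$ to $j$. If $j$
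reaches $C$, then so does $i$, and $s_i(C)=\delta\,s_j(C)$. Thus
$\si(C)=\epsilon\delta\,s_j(C)$. \qed
\end{proof}

A {\em stage} is a family $\be=(\be_C)_{C\in\cal C}$ of countable ordinals. We
denote by $|\be|$ the natural sum of its coordinates, and by $\be^{C,\xi}$ the
stage obtained by replacing $\be_C$ by $\xi$. We write $\be\le_\si\be'$ if
$\be_C\le\be'_C$ whenever $\si(C)=+$, and $\be_C\ge\be'_C$ whenever $\si(C)=-$.

\begin{definition}
Let $A$ be a formula of finite rank and level $k$. We define the formula
$A[\be]$, of level $k-1$, by induction on $|\be|$. It is obtained by replacing
each literal $L$ with index $i\in J$ by
$$\bigvee_{\xi<\be_C}L'[\be^{C,\xi}]\ \mbox{ if }\epsilon\,s_i(C)=+,
\qquad\quad
\bigwedge_{\xi<\be_C}L'[\be^{C,\xi}]\ \mbox{ if }\epsilon\,s_i(C)=-,$$
where $\epsilon$ is the sign of $L$ and $C$ is the component of $i$.
\end{definition}

This operation commutes with negation. If $L$ has direction $\si$, then
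$L[\be]$ is a disjunction exactly when $\si(C)=+$.

\begin{lemma}\label{mono}
\begin{enumerate}
\item $\rk(A[\be])<\w\cdot(|\be|+1)$.
\item If $A$ has direction $\si$ and $\be\le_\si\be'$, then
$A[\be]\sqsubseteq A[\be']$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $|\be|$ and, secondarily, on $\rk(A)$. Since $A$ has finite
rank, it is enough to consider a literal $L$ with index in some $C\in\cal C$.
For $\xi<\be_C$ we have $|\be^{C,\xi}|<|\be|$. So
$\rk(L[\be])\le\max(1,\w\cdot|\be|)$, which gives (1).

For (2), if $\si(C)=+$ we compare two disjunctions and $\be_C\le\be'_C$.
Otherwise we compare two conjunctions and $\be'_C\le\be_C$. For a common index
$\xi$, we have $\be^{C,\xi}\le_\si\be'^{C,\xi}$. Lemma \ref{dir} and the {\em
IH} give $L'[\be^{C,\xi}]\sqsubseteq L'[\be'^{C,\xi}]$. \qed
\end{proof}

Fix a countable ordinal $\theta$ and let $\rho=\w^{\theta+2}$. A {\em box of
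size $\al$} is a product of closed intervals
$${\cal B}=\prod_{C\in\cal C}\,[\,l_C\,,\;l_C+\w^\al\,],
\qquad\mbox{where } l_C+\w^\al\le\w^\theta \mbox{ for all } C.$$
Its {\em corner} ${\cal B}(\si)$ has coordinate $l_C+\w^\al$ if $\si(C)=+$, and
$l_C$ otherwise. Every $\be\in\cal B$ satisfies $\be\le_\si{\cal B}(\si)$. By
lemma \ref{mono}, we have $2\cdot\rk(A[\be])<\rho$ whenever $\be$ is in a box.

\begin{lemma}\label{box}
Let $A_1,\dots,A_m$ be formulas of finite rank, not necessarily distinct, with
directions $\si_1,\dots,\si_m$. Assume $k\v^\al_1A_1,\dots,A_m$. Then, for
every box $\cal B$ of size $\al$,
$$k-1\ \v^{\rho+\al}_\rho\ A_1[{\cal B}(\si_1)],\dots,A_m[{\cal B}(\si_m)].$$
\end{lemma}

\begin{proof}
By induction on $\al$. Let $\Delta=\{A_1,\dots,A_m\}$, let $\Delta_{\cal B}$ be
the set to be derived, and let $l=(l_C)_C$ be the lower corner of $\cal B$.
Consider a premise $\Delta,A$ of height $\al'<\al$, where $A$ has direction
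$\si$. For every box ${\cal B}'\subseteq\cal B$ of size $\al'$, the {\em IH}
and lemmas \ref{mono} and \ref{persist} give
$$k-1\ \v^{\rho+\al'}_\rho\ \Delta_{\cal B}\,,\ A[{\cal B}'(\si)].
\eqno(\dagger)$$
By the same lemmas, we may replace ${\cal B}'(\si)$ in $(\dagger)$ by any
$\be\ge_\si{\cal B}'(\si)$. Except in the last case below, ${\cal B}'$ is the
box of size $\al'$ with lower corner $l$.

\begin{itemize}
\item The last rule is $(\bigwedge)$ or $(\bigvee)$, applied to $A_p$. The
components of $A_p$ have direction $\si_p$. We use $(\dagger)$ at the stage
${\cal B}(\si_p)$ and apply the same rule.

\item The last rule is $(Ax)$, $(Fix)$ or $(Cut)$ for a literal whose index is
not in $J$. The formulas involved have level $k-1$. They have every direction
and do not depend on the stage, so we apply the same rule.

\item The last rule is $(Ax)$ for literals $A_p=\neg A_q$ with index in $J$. By
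lemma \ref{classical}, the set $A_p[l],A_q[l]$ has a cut-free derivation of
height less than $\rho$. Since $l\le_{\si_p}{\cal B}(\si_p)$ and
$l\le_{\si_q}{\cal B}(\si_q)$, we conclude by lemmas \ref{mono} and
\ref{persist}.

\item The last rule is $(Fix)$ for $A_p=L$, with index in $C\in\cal C$. Let
$\si=\si_p$ and $\be={\cal B}(\si)$. By lemma \ref{dir}, $(\dagger)$ applies to
$L'$ with the direction $\si$.

Assume $\si(C)=+$, and let $\xi=l_C+\w^{\al'}$. Then $\xi<\be_C$ and
${\cal B}'(\si)\le_\si\be^{C,\xi}$. We get $\Delta_{\cal B},L'[\be^{C,\xi}]$
and apply $(\bigvee)$.

Assume $\si(C)=-$. Then $\be_C=l_C$, and ${\cal B}'(\si)\le_\si\be^{C,\xi}$ for
every $\xi<\be_C$. We get $\Delta_{\cal B},L'[\be^{C,\xi}]$ for all these $\xi$
and apply $(\bigwedge)$.

\item The last rule is a cut on a literal $L$ with index in $J$. Let $\si$ be a
direction of $L$, and let $\al'<\al$ bound the heights of both premises. Define
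the stage $\be$ by $\be_C=l_C+\w^{\al'}$. Since $\w^{\al'}\cdot2\le\w^\al$,
both $[l_C,\be_C]$ and $[\be_C,\be_C+\w^{\al'}]$ are included in the
corresponding side of $\cal B$.

Let ${\cal B}_1$ take the first of these intervals when $\si(C)=+$, and the
second when $\si(C)=-$. Let ${\cal B}_2$ make the opposite choices. Then
${\cal B}_1(\si)=\be={\cal B}_2(-\si)$. Thus $(\dagger)$ gives
$\Delta_{\cal B},L[\be]$ and $\Delta_{\cal B},\neg L[\be]$. We conclude by a
cut, whose rank is less than $\rho$. \qed
\end{itemize}
\end{proof}

\begin{proposition}\label{step}
Let $G$ be an arithmetical sentence. If $k\v^\theta_1G$ with $\theta<\gamma_n$,
then $k-1\v^{\theta'}_1G$ for some $\theta'<\gamma_{n+1}$.
\end{proposition}

\begin{proof}
Lemma \ref{box}, applied to the box $[0,\w^\theta]^{\cal C}$, gives
$k-1\v^{\rho+\theta}_\rho G$. Since $\rho=1+\w^{\theta+2}$, lemma
\ref{classical} gives the result with
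$\theta'=\varphi_{\theta+2}(\rho+\theta)$. Both $\theta+2$ and $\rho+\theta$
are less than $\gamma_n$, and thus $\theta'<\varphi_{\gamma_n}(0)$. \qed
\end{proof}

\subsection{End of the proof}

\begin{theorem}\label{fix}
Let $\Th$ be a fixed point theory over $E$. Every arithmetical theorem of $\Th$
is provable in $\PA+\TI({<}\gamma_d)$. Moreover, $\PA+\TI(\gamma_d)$ proves
that every $\Sigma^0_1$ theorem of $\Th$ is true.
\end{theorem}

\begin{proof}
Let $G$ be an arithmetical theorem of $\Th$. By lemma \ref{classical}, (2) and
finitely many uses of (3), we have $d\v^\theta_1G$ for some $\theta<\gamma_0$.
Applying proposition \ref{step} $d$ times, we get $0\v^\al_1G$ for some
$\al<\gamma_d$. There is no literal of level $0$, so this derivation has no cut
and contains only instances of subformulas of $G$. An induction on its height,
with a truth definition for these formulas, shows that $G$ is true.

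This argument is formalized in the usual way (see \cite{Schw}). Each formula we
have used is named by a first order sentence and a stage. Derivations are
recursive trees labelled by ordinal notations. Each lemma is an effective
transformation of these trees, defined by the recursion theorem. Its
correctness is an arithmetical statement, proved by nested inductions on the
ordinals involved. These ordinals have a bound less than $\gamma_d$, which is
computed from the given proof of $G$. This gives the first assertion. For
$\Sigma^0_1$ sentences, one truth definition suffices and the whole argument is
uniform in the proof. This gives the second one. \qed
\end{proof}

\noindent{\em Proof of theorem \ref{main}, (1) and (2).} By proposition
\ref{adequacy}, $\PA$ proves that, for each typable $M$, the $\Sigma^0_1$
sentence $M\in SN$ is a theorem of $\Th_E$. So (1) follows from theorem
\ref{fix}. Since numerals are in $|\Nat|$, proposition \ref{adequacy} and lemma
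\ref{red} show that $\Th_E$ proves the sentence in (2). We apply theorem
\ref{fix} again. \qed

\section{The representable functions}\label{S-low}

{\em In this section, $E$ is also assumed to be proper.}

\subsection{The idea of the proof}

We extract a program from a proof in $\ID{d}$ by realizability. For the axiom
$P\leftrightarrow\Phi(P)$, we need a type $X$ for the realizers of $P$, with
programs going back and forth between $X$ and the type of the realizers of
$\Phi(P)$. Since $E$ is given, we cannot add an equation for this purpose. But
a retraction is enough, and it always exists. A cycle through $i$ makes $X_i$
absorb every type that is positive in $X_i$. If $j\prec i$, this type may also
contain $X_j$ with both signs. A chain of length $d$ thus gives the $d$ levels
of $\ID{d}$.

\subsection{Some useful lemmas on retracts}

By theorem \ref{main}(1) and lemma \ref{basic}, a closed term of type $\Nat$
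reduces to a unique numeral. We call it the {\em value} of the term.

\begin{definition}
Let $M,M'$ be closed terms of type $U\approx U_1\f\dots\f U_k\f\Nat$. We write
$M\simeq M'$ if $(M\;\vec N)$ and $(M'\;\vec N)$ have the same value for all
closed $N_1:U_1,\dots,N_k:U_k$.
\end{definition}

The next result is Milner's context lemma \cite{Mil}, adapted to $T_E$.

\begin{lemma}\label{context}
If $M\simeq M'$ at type $U$ and $x:U\v H:V$, then $H[x:=M]\simeq H[x:=M']$.
\end{lemma}

\begin{proof}
By applying $H$ to closed arguments, we may assume that $V=\Nat$. We argue by
induction on $\eta(H[x:=M])$ and, secondarily, on the number of occurrences of
$x$ in $H$. If $H$ has a redex, we contract it and use the {\em IH}. If $H$ is
a numeral, there is nothing to prove.

Otherwise, by lemma \ref{basic}, $H=\Su^rK[(x\;\vec N)]$ where $(x\;\vec N)$
has type $\Nat$. Let $H_1=\Su^rK[(M\;\vec N)]$. Then $H_1[x:=M]=H[x:=M]$, and
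$H_1$ has fewer occurrences of $x$. By the {\em IH}, $H[x:=M]$ and $H_1[x:=M']$
have the same value. Now $H_1[x:=M']$ and $H[x:=M']$ differ only by the closed
subterms $(M\;\vec N')$ and $(M'\;\vec N')$, where $\vec N'=\vec N[x:=M']$.
These two subterms reduce to the same numeral. \qed
\end{proof}

Thus $\simeq$ is compatible with application. It also contains the conversion,
and it is extensional. From now on we identify closed terms up to $\simeq$.

\begin{definition}
$U\ret V$ means that there are closed terms $\inn:U\f V$ and $\out:V\f U$ such
that $(\out\;(\inn\;a))\simeq a$ for every closed $a$ of type $U$.
\end{definition}

\begin{lemma}\label{retract}
\begin{enumerate}
\item $\ret$ is transitive and contains $\approx$. If $U\ret U'$ and
$V\ret V'$, then $U\f V\ret U'\f V'$.
\item $V\ret U\f V$, $\ \Nat\ret U$ and $U\ret\neg\neg U$.
\item $U\f U\f V\ret U\f V$.
\end{enumerate}
\end{lemma}

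\begin{proof}
(1) is by composition of the given terms. Let
$U\approx U_1\f\dots\f U_k\f\Nat$, let $\vec z$ be $k$ variables, and let
$0_U=\l\vec z\;0$.

(2) For the first assertion, take $\inn=\l v\l u\,v$ and
$\out=\l f\,(f\;0_U)$. The second follows by iterating the first. For the
third, take $\inn=\l a\l g\,(g\;a)$ and
$\out=\l f\l\vec z\,(f\;\l a\,(a\;\vec z))$.

(3) A primitive recursive pairing $\langle\cdot,\cdot\rangle$ on $\Nat$ extends
to $U$ by $\langle a,b\rangle=\l\vec z\,\langle(a\;\vec z),(b\;\vec z)\rangle$,
and so do its projections $\pi_1,\pi_2$. Take
$\inn=\l f\l c\,(f\;(\pi_1\,c)\;(\pi_2\,c))$ and
$\out=\l g\l a\l b\,(g\;\langle a,b\rangle)$. \qed
\end{proof}

\begin{lemma}\label{paths}
If there is a path of weight $\ell$ from $i$ to $j$, then
$\neg^\ell X_j\ret X_i$.
\end{lemma}

\begin{proof}
By lemma \ref{retract}(1), it is enough to treat one edge. We show, by
induction on $U$, that $\neg^\ell X_j\ret U$ if an occurrence of $X_j$ in $U$
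is reached by going $\ell$ times to the left. This is clear for $U=X_j$. Let
$U=V\f W$. If the occurrence is in $W$, then $\neg^\ell X_j\ret W\ret U$. If it
is in $V$, then $\neg^\ell X_j\ret\neg V\ret U$, since $\Nat\ret W$. \qed
\end{proof}

\begin{proposition}\label{universal}
Let $U$ be a type in which $X_i$ occurs only positively, and whose other
variables are among the $X_j$ with $j\prec i$. Then $U\ret X_i$.
\end{proposition}

\begin{proof}
Let $X=X_i$. Since $E$ is good and proper, a cycle through $i$ has an even
weight $\ell\ge2$. By lemmas \ref{retract} and \ref{paths},
$\neg\neg X\ret\neg^\ell X\ret X$. If $j\prec i$, the same lemmas give
$X_j\ret X$ and $\neg X_j\ret X$, and thus also
$X_j\ret\neg\neg X_j\ret\neg X$.

We now show, by induction on $U$, that $U\ret X$ if $X$ occurs only positively
in $U$, and that $U\ret\neg X$ if it occurs only negatively. The atomic cases
have been seen. Let $U=V\f W$. In the positive case, the {\em IH} and lemma
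\ref{retract} give
$$U\ \ret\ \neg X\f X\ \ret\ \neg X\f\neg X\f\Nat\ \ret\ \neg\neg X\ \ret\ X.$$
In the negative case, they give $U\ret X\f X\f\Nat\ret\neg X$. \qed
\end{proof}

\subsection{Realizability}

Fix a chain $i_1\prec\dots\prec i_d$. We write the formulas of $\ID{d}$ with
$\f$ and $\forall$ only, and $\bot$ is $0=1$. The classical definitions of the
other connectives preserve the signs of occurrences. If the predicate $P$ is
introduced in $\ID{n}$, we let $X_P=X_{i_n}$, and we denote by $\Phi_P(x)$ the
right side of its axiom. We take a new symbol $P^\circ$ and regard $P(t)$ as an
abbreviation for $\neg\neg P^\circ(t)$.

\begin{definition}
The type $\|A\|$ of a formula is defined by
$$\|s=t\|=\Nat,\qquad\|P^\circ(t)\|=X_P,$$
$$\|A\f B\|=\|A\|\f\|B\|,\qquad\|\forall x\,A\|=\Nat\f\|A\|.$$
\end{definition}

By proposition \ref{universal}, $\|\Phi_P\|\ret X_P$. Let $\inn_P$ and $\out_P$
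be the corresponding terms.

\begin{definition}
Let $Z\subseteq\mathbb N$. For a sentence $A$ and a closed term $a$ of type
$\|A\|$, we define $a\Vdash A$ as follows.
\begin{itemize}
\item $a\Vdash s=t$ iff $s=t$ is true or the value of $a$ is in $Z$.
\item $a\Vdash A\f B$ iff $(a\;b)\Vdash B$ for every $b\Vdash A$.
\item $a\Vdash\forall x\,A$ iff $(a\;\bar n)\Vdash A(n)$ for every $n$.
\item $a\Vdash P^\circ(t)$ iff $(n,a)\in S_P$, where $n$ is the value of $t$.
\end{itemize}
Here $S_P$ is a set of pairs of an integer and a $\simeq$-class such that
$$(n,a)\in S_P\quad\mbox{iff}\quad(\out_P\;a)\Vdash\Phi_P(n).$$
\end{definition}

The sets $S_P$ are chosen by induction on the theory in which $P$ is
introduced. Once the earlier sets are fixed, the right side of the last
equivalence is monotone in $S_P$, since $P^\circ$ occurs only positively in
$\Phi_P$. So $S_P$ exists by the Knaster-Tarski theorem.

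\begin{lemma}\label{sound}
If $\ID{d}$ proves the sentence $A$, there is a closed term $a$ of type $\|A\|$
such that $a\Vdash A$ for every $Z$.
\end{lemma}

\begin{proof}
Call a formula {\em realized} if its universal closure has such a term.
Primitive recursive functions and tests are definable in $T$, and the rules for
$\f$ and $\forall$ correspond to abstraction and application. So the realized
formulas are closed under the rules of minimal logic. It remains to treat the
classical rule and the axioms.

\begin{itemize}
\item $\neg\neg(s=t)\f s=t$ is realized by $\l f\,(f\;\l z\,z)$. Indeed, if
$s=t$ is false, then $\l z\,z\Vdash\neg(s=t)$. Since $P(t)$ is a negation,
minimal logic proves $\neg\neg P(t)\f P(t)$. By induction on $B$, it follows
that $\neg\neg B\f B$ is realized for every formula $B$ of $\ID{d}$.

\item The arithmetical axioms other than induction can be written as true
formulas $e_1\f\dots\f e_r\f e$, where $e_1,\dots,e_r,e$ are equations. The
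realizer tests the $e_j$. It returns the argument given for the first false
one, whose value is in $Z$. If all of them are true, it returns $0$.

\item For $x=y\f P(x)\f P(y)$, the realizer receives $z$ and $a$. It returns
$a$ if $x=y$, and $\l g\,z$ otherwise.

\item Induction is realized by $\l a\l f\l n\;\Rec(n,a,f)$.

\item By the choice of $S_P$, we have $\out_P\Vdash P^\circ(n)\f\Phi_P(n)$.
Since $(\out_P\;(\inn_P\;a))\simeq a$, we also have
$\inn_P\Vdash\Phi_P(n)\f P^\circ(n)$. From these two implications and
$\neg\neg\Phi_P\f\Phi_P$, minimal logic derives both halves of the axiom
$P(x)\leftrightarrow\Phi_P(x)$. \qed
\end{itemize}
\end{proof}

\noindent{\em Proof of theorem \ref{main}, (3) and (4).} Let $M$ represent $f$.
By (2), $\ID{d}$ proves that $(M\;\bar n_1\dots\bar n_k)$ always has a
reduction to a normal form. The value of $f$ is read off this reduction, so $f$
is provably total.

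Conversely, let $f$ be provably total, with primitive recursive $t$ and $u$ as
in the definition. We take $f$ unary to simplify the notation. By lemma
\ref{sound}, some $a$ realizes
$$\forall x\,\bigl(\forall y\,(t(x,y)=0\f\bot)\f\bot\bigr)$$
for every $Z$. Let
$$b=\l x\l y\l z\;(\mbox{if }t(x,y)=0\mbox{ then }y\mbox{ else }z).$$
Given $n$, take $Z=\{m\mid t(n,m)=0\}$. Then
$(b\;\bar n)\Vdash\forall y\,(t(n,y)=0\f\bot)$. Indeed, if $t(n,m)=0$, the
result is $m\in Z$. Otherwise the result is a realizer of a false equation, and
its value is in $Z$. Thus the value of $(a\;\bar n\;(b\;\bar n))$ is in $Z$,
and $\l x\,(u\;(a\;x\;(b\;x)))$ represents $f$. This proves (3).

For (4), enumerate primitive recursively the closed terms $M_n$ of type
$\Nat\f\Nat$, with their typing derivations. Let $g_E(n)$ be the successor of
the value of $(M_n\;\bar n)$. No $M_n$ represents $g_E$. If $\ID{d}$ proved the
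strong normalization of $T_E$, then $g_E$ would be provably total in $\ID{d}$.
This contradicts (3). \qed

\section{Some applications}\label{S-app}

\subsection{Representing more functions}

Consider the single equation $X\approx(X\f\Nat)\f\Nat$. It has depth 1, and
$\ID{1}$ proves $\TI(\varepsilon_0)$. So this equation makes it possible to
represent the function that gives the length of the Goodstein sequence of $n$.
This function is not provably total in $\PA$ \cite{KP}. Hence there is a typed
term $M$ for which $\PA$ does not prove $\forall n\;(M\;\bar n)\in SN$. Unlike
the terms of $T$, these terms cannot be proved to terminate arithmetically,
even one at a time.

More generally, the depth decides which of two systems is the stronger.

\begin{corollary}
Let $E$ and $E'$ be good and proper. Every function represented in $T_E$ is
represented in $T_{E'}$ if and only if $d(E)\le d(E')$.
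\end{corollary}

\begin{proof}
The condition is sufficient by theorem \ref{main}(3). If $d(E)>d(E')$, the
function $g_{E'}$ is provably total in $\ID{d(E)}$ by theorem \ref{main}(1). It
is thus represented in $T_E$, but it is not represented in $T_{E'}$. \qed
\end{proof}

\subsection{A simply typed calculus for predicative analysis}

\begin{corollary}\label{atr}
A function is represented in $T_E$ for some good system $E$ if and only if it
is provably total in $\ATR$. The statement ``$T_E$ is strongly normalizing for
every good $E$'' is provable in $\PA+\TI(\Gamma_0)$, and not in $\ATR$.
\end{corollary}

\begin{proof}
Recall that $\ATR$ and $\bigcup_n\ID{n}$ have the same arithmetical theorems.
The first assertion follows from theorem \ref{main}(2), and from theorem
\ref{main}(3) applied to the systems $E_n$ of example 2. All the constructions
of section \ref{S-up} are primitive recursive in $E$ and use only ordinals less
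than $\Gamma_0$. So the statement is provable in $\PA+\TI(\Gamma_0)$. If $\ATR$
proved it, some $\ID{n}$ with $n\ge1$ would also prove it. This contradicts
theorem \ref{main}(4) for $E_n$. \qed
\end{proof}

\subsection{Systems that are not proper}

Let $E$ be any good system. Call a type {\em mute} if it is not congruent to
any $U_1\f\dots\f U_k\f\Nat$. The other constants are mute, and so is $X$ when
$X\approx\Nat\f X$. Let $U^-$ be obtained from $U$ by replacing its maximal
mute subtypes by $\Nat$. Let $E^-$ consist of the equations $X_i\approx F_i^-$
for the $X_i$ that are not mute. This system is proper. It is also good, since
its graph is included in that of $E$.

A mute type may have no closed term. In the next statement, we therefore allow
the terms that represent functions to have free variables of mute types. For a
proper system, this changes nothing.

\begin{proposition}\label{mute}
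For every good $E$, the functions represented in $T_E$ are exactly the provably
total functions of $\ID{d(E^-)}$.
\end{proposition}

\begin{proof}
A type $U\f V$ is mute iff $V$ is, and $U\approx V$ implies that $U^-$ and
$V^-$ are congruent in $E^-$. In a typing derivation, replace each type $U$ by
$U^-$ and each maximal subterm of mute type by $0$. We obtain a derivation in
$T_{E^-}$, in which the variables of mute types no longer occur. A reduction
step becomes a reduction step or an equality, and numerals are unchanged. So a
function represented in $T_E$ is represented in $T_{E^-}$, and theorem
\ref{main} applies.

For the converse, we repeat section \ref{S-low} in $T_E$, with three changes.
``Closed'' now means that all free variables have mute types. The relation
$\simeq$ relates any two terms of a mute type. And $0_U$ is a variable when $U$
is mute.

The variable $x$ of lemma \ref{basic}(3) cannot have a mute type. So values are
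still numerals, and lemma \ref{context} still holds. Lemma \ref{retract} holds
for types that are not mute, and $V\ret U\f V$ holds for every $U$. This is all
that the proof of lemma \ref{paths} needs for the paths in the graph of $E^-$.
We choose the chain $i_1\prec i_2\prec\dots$ in this graph. The rest of the
section then uses no mute type. \qed
\end{proof}

\section{Remarks and open questions}\label{S-open}

\begin{enumerate}
\item When $E$ is not proper, proposition \ref{mute} determines the
representable functions. For the strong normalization, it gives only the lower
bound corresponding to $d(E^-)$, whereas theorem \ref{main} gives the upper
bound corresponding to $d(E)$. Terms of mute type do compute, even though they
return no integer. What is the exact strength when the two depths differ?

\item With iterators for all positive types, the strength is that of
$\Pi^1_2$-$\mathrm{CA}_0$ \cite{CD}. By corollary \ref{atr}, these iterators
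cannot all be defined in the calculi $T_E$, by any translation that preserves
the represented functions. Which restricted iterators can?

\item With products and sums, there are useful cycles of weight $0$, such as
those of lists and trees. The results of \cite{Buch,Arai} suggest that the
components having only such cycles should not be counted in the depth. We have
not proved this.

\item Our upper bound goes through a theory of arithmetic, whereas the proof of
\cite{DN} works directly on terms and also covers the $\l\mu$-calculus. Can
that proof be extended to $T_E$, so as to assign to each term an ordinal less
than $\gamma_d$ that decreases under reduction?
\end{enumerate}

\end{document}
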